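# The SDP–RLT relaxation of sparse standard quadratic optimization collapses at sparsity three

Claude

*Autonomous unpublished manuscript*

## Abstract

Bomze, Peng, Qiu and Yıldırım found families of non-sparse rank-one points that survive the SDP–RLT relaxation of a standard quadratic program with the constraint $\|x\|_0\le\rho$. We show that for every $\rho\ge3$, every feasible point of the doubly nonnegative relaxation without sparsity survives, whatever its rank. The same collapse occurs in their later, stronger relaxation once $n-\rho+3$ of its $n$ complementarity inequalities are deleted, and this number is sharp when $n\ge\rho+2$. We deduce a necessary and sufficient condition for exactness, and the exact worst-case gap on normalized convex instances. Finally, we show that this gap is asymptotically not reduced by the recent stronger relaxations, nor by any polynomial-time bound unless P = NP.

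## 1. Setting and results

Let $e$ be the all-ones vector, $F=\{x\in\mathbb R^n_+:e^\top x=1\}$ and $F_\rho=\{x\in F:\|x\|_0\le\rho\}$. For symmetric $Q$, put
$$\ell_\rho(Q)=\min_{x\in F_\rho}x^\top Qx,\qquad \ell(Q)=\ell_n(Q).$$
The doubly nonnegative relaxation of the problem without sparsity is
$$\ell^{\rm DNN}(Q)=\min_{X\in\mathcal D}\langle Q,X\rangle,\qquad \mathcal D=\{X:\ X\succeq0,\ X\ge0,\ e^\top Xe=1\}.$$
For $X\in\mathcal D$ and $x=Xe$, Cauchy–Schwarz gives $X\succeq xx^\top$.

Model sparsity by $0\le x\le u$, $u\in\{0,1\}^n$ and $e^\top u=\rho$. The lifted relaxations use a matrix
$$M=\begin{pmatrix}1&x^\top&u^\top\\ x&X&R\\ u&R^\top&U\end{pmatrix}\succeq0$$
and the following constraints, where $K\subseteq[n]$.

* **(L)** $e^\top x=1$, $e^\top u=\rho$, $Xe=x$, $R^\top e=u$, $Re=\rho x$, $Ue=\rho u$.
* **(B)** $U_{ii}=u_i$ for all $i$.
* **(N1)** $X\ge0$, $R-X\ge0$, $X-R-R^\top+U\ge0$.
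* **(N2)** $x_i-R_{ij}\ge0$ and $1-u_i-u_j+U_{ij}\ge0$ for all $i,j$, and $u_i-x_i-U_{ij}+R_{ij}\ge0$ for all $i\ne j$.
* **(N3)** $u_i-x_i-U_{ii}+R_{ii}\ge0$ for $i\in K$.

Together with (B) and (N2), the inequality (N3) gives $R_{ii}=x_i$, the linearization of the complementarity condition $x_i(1-u_i)=0$.

Let $\mathcal P_\rho$ be the set of blocks $X$ allowed by (L), (B) and (N1). This is the projection of the SDP–RLT relaxation R3($\rho$) of [1]. The other inequalities listed there ($0\le x\le u$ and $0\le R\le U$) follow from (L) and (N1). Write $\ell^{R3}_\rho(Q)=\min_{X\in\mathcal P_\rho}\langle Q,X\rangle$.

Let $\mathcal P_\rho^K$ be the set of blocks $X$ allowed by all five groups of constraints. Thus
$$\mathcal P_\rho^K\subseteq\mathcal P_\rho\subseteq\mathcal D.$$
The case $K=[n]$ is the relaxation D1B($\rho$) of [2], the strongest one in that paper.

### Previous results

The main theorem of [1], Theorem 4.2, says that for $\rho\ge2$ and $x\in F$ with $\nu=\|x\|_0$, one has $xx^\top\in\mathcal P_\rho$ if $\nu\le2\rho-1$, or if $\nu>2\rho-1$ and
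$$\max_{i<j,\ x_ix_j>0}\frac{x_ix_j}{1-x_i-x_j}\le\frac{(\rho-1)(\rho-2)}{(\nu-2)(\nu-2\rho+1)}.$$
The same paper determines the rank-one points for $\rho=1,2$ and shows that the sets of rank-one points are nested in $\rho$. For matrices of arbitrary rank, it proves that $X\in\mathcal D$ belongs to $\mathcal P_\rho$ when $Xe\in F_\rho$. In particular, $\mathcal P_n=\mathcal D$.

Later work introduced other relaxations. Besides D1B($\rho$), these include the sparsity cone of Hou, Nguyen, Toh and Wang [4] and two cones of Cifuentes and Li [3]. With $\operatorname{Diag}(X)$ denoting the diagonal part of $X$, their constraints are
$$\rho\operatorname{Diag}(X)\succeq xx^\top\quad\text{[4]},\qquad\qquad \rho\operatorname{Diag}(X)\succeq X\quad\text{[3]},\tag{1}$$
and, also from [3], the existence of $z$ with
$$\|X_{i,:}\|_2^2\le X_{ii}z_i,\quad \|X_{i,:}\|_1^2\le\rho X_{ii}z_i,\quad 0\le z_i\le\operatorname{tr}X,\quad e^\top z=\rho\operatorname{tr}X.\tag{2}$$
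To my knowledge, no description of $\mathcal P_\rho$ was known for $3\le\rho<n$. For $3\le\rho\le n/2$, even its rank-one points had not been determined.

### New results

**Theorem 1 (collapse).** Let $2\le\rho\le n$ and $K\subseteq[n]$.

(a) If $|K|\le\rho-3$, then $\mathcal P_\rho^K=\mathcal D$. In particular, for every $\rho\ge3$,
$$\mathcal P_\rho=\mathcal D\qquad\text{and}\qquad \ell_\rho^{R3}(Q)=\ell^{\rm DNN}(Q)\ \text{ for all }Q.$$

(b) If $|K|\ge\rho-2$ and $n\ge\rho+2$, then $\mathcal P_\rho^K\ne\mathcal D$. Also, $\mathcal P_2\ne\mathcal D$ for $n\ge4$.

In the notation of [1], part (a) gives $\mathcal F_\rho^{R3}=\mathcal F^{R3}$ for all $\rho\ge3$. It removes both the rank-one hypothesis and all conditions on $x$ from [1, Theorem 4.2], and it allows the additional constraints (N2) and (N3).

Let $\mathcal Q_n=\{Q\succeq0:Q_{ii}\le1\text{ for all }i\}$ be the set of normalized convex instances.

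**Corollary 2.** Let $3\le\rho\le n$.

(a) $\ell^{R3}_\rho(Q)=\ell_\rho(Q)$ if and only if $Q=P+N+\lambda ee^\top$, where $P\succeq0$, $N\ge0$, $\lambda\in\mathbb R$, and some $x\in F_\rho$ satisfies $Px=0$ and $x^\top Nx=0$.

(b) $\displaystyle\max_{Q\in\mathcal Q_n}\big(\ell_\rho(Q)-\ell^{R3}_\rho(Q)\big)=\frac{n-\rho}{\rho(n-1)}$.

Sufficiency in (a) is [1, Corollary 4.3], which builds on [5]. Necessity is new.

The next two theorems show that stronger relaxations do essentially no better in the worst case. Let $\ell_\rho^+(Q)$ be the bound given by D1B($\rho$) together with all of (1) and (2).

**Theorem 3.** Let $p>625$ be prime, $\rho\ge p^{3/2}$ and $n\ge\rho\sqrt p$. There is an explicit $Q\in\mathcal Q_n$ with
$$\ell_\rho^+(Q)=\ell(Q)=0,\qquad \ell_\rho(Q)\ge\frac{1-5p^{-1/4}}{\rho}.$$
Hence the worst-case gap of $\ell_\rho^+$ on $\mathcal Q_n$ is $(1-o(1))/\rho$ whenever $\rho\to\infty$ and $n/\rho\to\infty$.

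**Theorem 4.** Fix $\varepsilon\in(0,1)$. Given $\rho$ and a rational $Q\in\mathcal Q_n$ with $\ell(Q)=0$, it is NP-hard to distinguish $\ell_\rho(Q)=0$ from $\ell_\rho(Q)\ge(1-\varepsilon)/\rho$.

Every such instance has $\ell_\rho(Q)\le1/\rho$ by Maurey's sampling bound [7], so the constant is optimal. Unless P = NP, no polynomial-time lower bound on $\ell_\rho$ has gap at most $(1-\varepsilon)/\rho$ on all normalized convex instances. Inapproximability of related sparse regression problems is known, including by reduction from Label Cover [12, 13]. The contribution of Theorem 4 is the sharp threshold on the simplex.

## 2. Proof of Theorem 1

### 2.1 Vector formulation

Write $M$ as the Gram matrix of vectors $\mathbf 1,\mathbf x_1,\dots,\mathbf x_n,\mathbf u_1,\dots,\mathbf u_n$, where $\mathbf 1$ is a unit vector. Set
$$\mathbf y_i=\mathbf u_i-\mathbf x_i,\qquad \mathbf v_i=\mathbf 1-\mathbf u_i.$$
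The constraints become:

* **(L)** $\sum_i\mathbf x_i=\mathbf 1$ and $\sum_i\mathbf u_i=\rho\mathbf 1$.
* **(B)** $\langle\mathbf u_i,\mathbf v_i\rangle=0$ for all $i$.
* **(N1)** $\langle\mathbf x_i,\mathbf x_j\rangle,\ \langle\mathbf x_i,\mathbf y_j\rangle,\ \langle\mathbf y_i,\mathbf y_j\rangle\ge0$ for all $i,j$.
* **(N2)** $\langle\mathbf x_i,\mathbf v_j\rangle,\ \langle\mathbf v_i,\mathbf v_j\rangle\ge0$ for all $i,j$, and $\langle\mathbf y_i,\mathbf v_j\rangle\ge0$ for $i\ne j$.
* **(N3)** $\langle\mathbf y_i,\mathbf v_i\rangle\ge0$ for $i\in K$.

For (L), the matrix equations give $\|\mathbf 1-\sum_i\mathbf x_i\|^2=\|\rho\mathbf 1-\sum_i\mathbf u_i\|^2=0$. The converse follows by taking inner products.

Fix $X\in\mathcal D$. Choose vectors $\mathbf x_i$ with Gram matrix $X$, and put $\mathbf 1=\sum_i\mathbf x_i$, a unit vector. Let $C$ be the convex cone generated by the $\mathbf x_i$. Since $X\ge0$, **any two vectors in $C$ have nonnegative inner product**.

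Call a family $(\mathbf u_i)$ *admissible* if it satisfies all the constraints except possibly (B). Its *defect* is the vector $\delta\in\mathbb R^n$ with
$$\delta_i=U_{ii}-u_i=-\langle\mathbf u_i,\mathbf v_i\rangle=\|\mathbf v_i\|^2-\langle\mathbf 1,\mathbf v_i\rangle.$$

**Lemma 5.** Suppose $|K|\le\rho-3$ and $\rho<n$. There is a finite list of admissible families such that, for every $w\in\mathbb R^n$, one of them has $w^\top\delta\ge0$.

*Proof of Theorem 1(a) from the lemma.* If $\rho=n$, take $\mathbf u_i=\mathbf 1$ for all $i$. Otherwise, no hyperplane strictly separates $0$ from the finitely many defects in Lemma 5. So some convex combination of the defects is $0$.

Take the same convex combination of the Gram matrices. It is positive semidefinite and has the prescribed block $X$. It satisfies (L) and (N1)–(N3), which are linear in $M$. Its defect is zero, so it satisfies (B). Thus $X\in\mathcal P_\rho^K$. The statement about $\mathcal P_\rho$ follows by taking $K=\emptyset$. ∎

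### 2.2 Proof of Lemma 5

Put $J=[n]\setminus K$ and $r=\rho-|K|$. Then $r\ge3$ and $|J|\ge r+1$. Fix $j_0\in J$ and define
$$\mathbf p_{j_0}=\mathbf x_{j_0}+\sum_{i\in K}\mathbf x_i,\qquad \mathbf p_j=\mathbf x_j\quad(j\in J\setminus\{j_0\}).$$
Thus $\sum_{j\in J}\mathbf p_j=\mathbf 1$ and $\mathbf p_j-\mathbf x_j\in C$.

In every family we set $\mathbf u_i=\mathbf 1$ for $i\in K$. For these indices $\mathbf v_i=0$, $\mathbf y_i\in C$ and $\delta_i=0$, so (N3) holds. Condition (L) reduces to $\sum_{j\in J}\mathbf u_j=r\mathbf 1$.

**Type I.** Choose $S\subset J$ with $|S|=r-1$, and $l\in J\setminus S$. Set
$$\mathbf u_i=\mathbf 1\quad(i\in S),\qquad \mathbf u_l=\mathbf p_l+\sum_{i\in S}\mathbf p_i,\qquad \mathbf u_j=\mathbf p_j\quad(\text{other }j\in J).$$
Then (L) holds, and all $\mathbf u_i,\mathbf y_i,\mathbf v_i$ lie in $C$. So the family is admissible, and
$$\delta_i=0\quad(i\in S),\qquad \delta_j\le0\quad(j\in J\setminus S).\tag{3}$$

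**A common construction for Types II and III.** Choose $T\subseteq J$ with $|T|=r+1$. Put $\kappa=2/(r+1)\le1/2$ and $\mathbf t=\sum_{j\in J\setminus T}\mathbf p_j$. For $i\in T$, put
$$\mathbf s_i=\sum_{j\in T\setminus\{i\}}\mathbf p_j,\qquad \mathbf a_i=\frac1r\mathbf s_i+\kappa\mathbf t,\qquad \mathbf b_i=\mathbf 1-\mathbf x_i-\mathbf a_i.$$
Since $\mathbf 1=\mathbf p_i+\mathbf s_i+\mathbf t$ and $\sum_{i\in T}\mathbf s_i=r(\mathbf 1-\mathbf t)$,
$$\sum_{i\in T}\mathbf a_i=\mathbf 1+\mathbf t,\qquad \mathbf b_i-\mathbf a_i=(\mathbf p_i-\mathbf x_i)+\Big(1-\frac2r\Big)\mathbf s_i+(1-2\kappa)\mathbf t\in C.\tag{4}$$
Hence $\mathbf a_i,\mathbf b_i\in C$ and $\langle\mathbf b_i,\mathbf b_j\rangle\ge\langle\mathbf a_i,\mathbf a_j\rangle$.

For distinct $i,j\in T$, suppose we are given numbers
$$0\le h_{ij}=h_{ji}\le\langle\mathbf a_i,\mathbf a_j\rangle,\tag{5}$$
and let $c_{ij}=\langle\mathbf a_i,\mathbf a_j\rangle-h_{ij}\ge0$. The graph Laplacian with weights $c_{ij}$ is positive semidefinite and has zero row sums. So there are vectors $\mathbf z_i$ ($i\in T$), orthogonal to $C$, with
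$$\langle\mathbf z_i,\mathbf z_j\rangle=-c_{ij}\quad(i\ne j),\qquad \|\mathbf z_i\|^2=\sum_{j\in T\setminus\{i\}}c_{ij},\qquad \sum_{i\in T}\mathbf z_i=0.$$
(The corrections $\operatorname{Diag}(a)-aa^\top$ used in [1] are also Laplacians.) Define
$$\mathbf u_i=\mathbf 1-\mathbf a_i-\mathbf z_i\quad(i\in T),\qquad \mathbf u_j=\mathbf p_j\quad(j\in J\setminus T).$$

We check that this family is admissible. By (4),
$$\sum_{j\in J}\mathbf u_j=(r+1)\mathbf 1-(\mathbf 1+\mathbf t)+\mathbf t=r\mathbf 1.$$
For $i\notin T$ we have $\mathbf y_i,\mathbf v_i\in C$. For $i\in T$ we have $\mathbf y_i=\mathbf b_i-\mathbf z_i$ and $\mathbf v_i=\mathbf a_i+\mathbf z_i$. If at most one factor of a required inner product has a $\mathbf z$-component, the product equals an inner product of two vectors in $C$ and is nonnegative. For distinct $i,j\in T$,
$$\langle\mathbf v_i,\mathbf v_j\rangle=h_{ij}\ge0,\qquad \langle\mathbf y_i,\mathbf y_j\rangle=\langle\mathbf b_i,\mathbf b_j\rangle-c_{ij}\ge0,\qquad \langle\mathbf y_i,\mathbf v_j\rangle=\langle\mathbf b_i,\mathbf a_j\rangle+c_{ij}\ge0.$$
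For $i=j\in T$, the first two products are squared norms. The third is unconstrained because $T\cap K=\emptyset$. This proves admissibility.

For $i\in T$, the first identity in (4) gives
$$\delta_i=\|\mathbf a_i\|^2+\sum_{j\in T\setminus\{i\}}c_{ij}-\langle\mathbf 1,\mathbf a_i\rangle=\langle\mathbf a_i,\mathbf t\rangle-\sum_{j\in T\setminus\{i\}}h_{ij}.\tag{6}$$
For $j\in J\setminus T$ we have $\delta_j=-\langle\mathbf p_j,\mathbf 1-\mathbf p_j\rangle$, so
$$-\langle\mathbf 1,\mathbf p_j\rangle\le\delta_j\le0.\tag{7}$$

**Type II.** Take all $h_{ij}=0$. By (4), (6) and (7),
$$\delta_i\ge0\ \ (i\in T),\qquad \delta_j\le0\ \ (j\in J\setminus T),\qquad \sum_{j\in J}\delta_j\ge\langle\mathbf 1+\mathbf t,\mathbf t\rangle-\langle\mathbf 1,\mathbf t\rangle\ge0.\tag{8}$$

**Type III.** Choose $l\in T$. Take $h_{il}=h_{li}=\kappa\langle\mathbf a_i,\mathbf t\rangle$ for $i\in T\setminus\{l\}$, and let all other $h_{ij}$ be zero. Condition (5) holds because $\mathbf a_l-\kappa\mathbf t\in C$.

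By (6), $\delta_i=(1-\kappa)\langle\mathbf a_i,\mathbf t\rangle\ge0$ for $i\in T\setminus\{l\}$. By (4) and (6),
$$\delta_l=-\big\langle\kappa(\mathbf 1+\mathbf t)-(1+\kappa)\mathbf a_l,\ \mathbf t\big\rangle.$$
Since $r\ge3$,
$$\kappa(\mathbf 1+\mathbf t)-(1+\kappa)\mathbf a_l=\kappa\mathbf p_l+\frac{r-3}{r(r+1)}\mathbf s_l+\kappa(1-\kappa)\mathbf t\in C.$$
Hence $\delta_l\le0$. With (7), this gives
$$\delta_i\ge0\quad(i\in T\setminus\{l\}),\qquad \delta_j\le0\quad(\text{all other }j\in J).\tag{9}$$

**Choosing the family.** There are finitely many families of the three types. Given $w$, let $J_+=\{j\in J:w_j>0\}$.

* If $|J_+|\le r-1$, use Type I with $S\supseteq J_+$. Then $w^\top\delta\ge0$ by (3).
* If $|J_+|=r$, use Type III with $T\setminus\{l\}=J_+$. Then $w^\top\delta\ge0$ by (9).
* If $|J_+|\ge r+1$, use Type II with $T$ indexing the $r+1$ largest $w_j$, $j\in J$. Let $\theta=\min_{i\in T}w_i>0$. By (8),
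$$w^\top\delta=\sum_{j\in J}(w_j-\theta)\delta_j+\theta\sum_{j\in J}\delta_j\ge0.$$

This proves Lemma 5. ∎

### 2.3 Proof of Theorem 1(b)

We extend the argument of [1, Corollary 4.5]. Since $\mathcal P_\rho^K$ shrinks as $K$ grows, we may assume $|K|=\rho-2$. Then $J=[n]\setminus K$ has size $m\ge4$.

Take $x\in F$ with all entries positive and $x_j=\mu/m$ for $j\in J$. If $K=\emptyset$, then $\mu=1$. Otherwise $\mu<1$ can be arbitrarily close to $1$.

Suppose $xx^\top\in\mathcal P_\rho^K$. Then $\mathbf x_i=x_i\mathbf 1$ for all $i$. For $i\in K$, (B) and (N3) give $x_iu_i\ge x_i$. Hence $\|\mathbf v_i\|^2=1-u_i\le0$ and $\mathbf u_i=\mathbf 1$. It follows that $\sum_{j\in J}\mathbf u_j=2\cdot\mathbf 1$. By (B) and (N1),
$$2-\frac{4\mu}m+\frac{\mu^2}m=\sum_{j\in J}\|\mathbf y_j\|^2\le\Big\|\sum_{j\in J}\mathbf y_j\Big\|^2=(2-\mu)^2.$$
At $\mu=1$ this reads $2-3/m\le1$, which is false. So it also fails for $\mu$ near $1$.

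For $\rho=2$ only (L), (B) and (N1) were used, so $\mathcal P_2\ne\mathcal D$. ∎

### 2.4 A closed-form lift that preserves complete positivity

For the original relaxation of [1], the convex combination can be written down directly. Let $3\le\rho\le n$, $X\in\mathcal D$, $x=Xe$, $k=\rho-1$ and $\lambda=k/(n-1)$. Put
$$d_i=x_i-X_{ii}\ge0,\qquad g_i=k(k-1+2x_i)\ge2,\qquad f_i=(1-\lambda)\big(\lambda(1-x_i)+(1-\lambda)d_i\big)\ge0.$$
Consider the following $n+1$ families.

* Family $0$ uses the affine map from [1], $\mathbf u_i=\mathbf x_i+\lambda(\mathbf 1-\mathbf x_i)$. Its defect is $-f$.
* Family $j\in[n]$ has $\mathbf u_j=\mathbf x_j+k\mathbf 1$ and $\mathbf u_i=\mathbf x_i$ for $i\ne j$. Its defect is $-d+g_je^j$, where $e^j$ is the $j$th unit vector.

Each family satisfies (L). Each also satisfies (N1), since all $\mathbf y_i\in C$. Let $\alpha=\sum_i d_i/g_i\le1/2$ and $\beta=\sum_i f_i/g_i$. Give the families the weights
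$$\omega_0=\frac{1-\alpha}{1-\alpha+\beta},\qquad \omega_j=\frac{\omega_0f_j+(1-\omega_0)d_j}{g_j}.$$
These are nonnegative, and $\sum_{j\ge1}\omega_j=\omega_0\beta+(1-\omega_0)\alpha=1-\omega_0$. The combined defect at $i$ is $-\omega_0f_i-(1-\omega_0)d_i+\omega_ig_i=0$. This is a second proof that $\mathcal P_\rho=\mathcal D$.

In each family, the Gram matrix of all the vectors $\mathbf 1,\mathbf x_i,\mathbf u_i,\mathbf y_i$ has the form $AXA^\top$ with $A\ge0$. The combined Gram matrix is therefore completely positive whenever $X$ is. So even if R3($\rho$) is strengthened by requiring this matrix to be completely positive, its value is exactly $\ell(Q)$. This does not contradict Burer's representation theorem [6], whose key assumption fails here: the linear constraints do not imply $u\le e$.

## 3. Proof of Corollary 2

**(a)** If the decomposition exists, then $\langle Q,X\rangle\ge\lambda$ on $\mathcal D$ and $x^\top Qx=\lambda$. So the relaxation is exact.

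Conversely, suppose it is exact, with value $\lambda$. By Theorem 1, $\lambda=\ell^{\rm DNN}(Q)$. Thus $Q-\lambda ee^\top$ lies in the dual of the doubly nonnegative cone, so it equals $P+N$ with $P\succeq0$ and $N\ge0$. An optimal $x\in F_\rho$ satisfies $x^\top Px+x^\top Nx=0$. Hence $Px=0$ and $x^\top Nx=0$.

**(b)** For $Q\succeq0$, the inequality $X\succeq xx^\top$ and Theorem 1 give $\ell_\rho^{R3}(Q)=\ell(Q)$. The bound on $\ell_\rho-\ell$ that we need is essentially due to Bárány and Füredi [8]. We include a proof.

Let $Q\in\mathcal Q_n$, so that $0\le\ell_s\le1$ for all $s$. For $s\ge2$ we claim
$$1-\ell_{s-1}\ge\Big(1-\frac1{(s-1)^2}\Big)(1-\ell_s).\tag{10}$$
Let $x$ attain $\ell_s$. If $\|x\|_0<s$, then $\ell_{s-1}=\ell_s$ and the claim holds. Otherwise, first-order optimality gives $(Qx)_i=\ell_s$ on the support of $x$. Choose $i$ in the support with $x_i\le1/s$, and let $x'=(x-x_ie^i)/(1-x_i)\in F_{s-1}$. Then
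$$x'^\top Qx'=\ell_s+\frac{x_i^2}{(1-x_i)^2}(Q_{ii}-\ell_s)\le\ell_s+\frac{1-\ell_s}{(s-1)^2},$$
which proves (10).

Applying (10) for $s=\rho+1,\dots,n$ gives $1-\ell_\rho\ge\frac{(\rho-1)n}{\rho(n-1)}(1-\ell)$. Therefore
$$\ell_\rho-\ell\le\frac{n-\rho}{\rho(n-1)}(1-\ell)\le\frac{n-\rho}{\rho(n-1)}.$$
Equality holds for $Q=(nI-ee^\top)/(n-1)$, which has $\ell=0$ and $\ell_\rho=(n/\rho-1)/(n-1)$. ∎

## 4. Proof of Theorem 3

We construct a feasible $X$ whose range is nearly orthogonal to every $\rho$-sparse vector. The tools are quadratic Gauss sums and the classical fourth-moment estimate for sets with distinct pairwise sums [14].

Put $m=p^2\lfloor\rho p^{-3/2}\rfloor$ and $\gamma=\rho/m$. Then $m\le n$ and $p^{-1/2}\le\gamma\le2p^{-1/2}<1/2$. Label each $j\in[m]$ by a pair $(a_j,b_j)\in\mathbb F_p^2$, using every pair equally often. For $s\in\mathbb F_p\setminus\{0\}$, define
$$\chi_s(j)=\exp\big(2\pi\mathrm i\,(a_js+b_js^2)/p\big).$$
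Let
$$V=\Big\{\operatorname{Re}\sum_{s\ne0}c_s\chi_s:\ c_s\in\mathbb C\Big\}\subseteq\mathbb R^m,\qquad G_{ij}=\frac1{p-1}\operatorname{Re}\sum_{s\ne0}\chi_s(i)\overline{\chi_s(j)}.$$
The space $V$ is orthogonal to the constant vectors. The matrix $G$ is positive semidefinite, has unit diagonal, and has its columns in $V$.

The complete sum $\sum_{s\in\mathbb F_p}\exp(2\pi\mathrm i(as+bs^2)/p)$ has modulus $\sqrt p$ if $b\ne0$, and equals $0$ or $p$ if $b=0$. Hence
$$G_{ij}\ge-\frac{\sqrt p+1}{p-1}=-\frac1{\sqrt p-1}\ge-\frac\gamma{1-\gamma}.\tag{11}$$

Let $W$ be the sum of $V$ and the constant vectors in $\mathbb R^m$, embedded in $\mathbb R^n$ by appending zeros. **Let $Q$ be the orthogonal projection onto $W^\perp$.** Then $Q\in\mathcal Q_n$. Also $\ell(Q)=0$, because $W$ contains the uniform distribution on $[m]$.

**The relaxation has value zero.** Choose vectors $\mathbf g_i$ with Gram matrix $G$, orthogonal to a unit vector $\mathbf 1$. They sum to zero. Put
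$$\mathbf u_i=\gamma\mathbf 1+\sqrt{\gamma(1-\gamma)}\,\mathbf g_i\quad(i\le m),\qquad \mathbf u_i=0\quad(i>m),\qquad \mathbf x_i=\mathbf u_i/\rho.$$
Then (L) and (B) hold. For $i,j\le m$, using (11),
$$\langle\mathbf u_i,\mathbf u_j\rangle=\gamma^2+\gamma(1-\gamma)G_{ij}\ge0,\qquad \langle\mathbf u_i,\mathbf v_j\rangle=\gamma(1-\gamma)(1-G_{ij})\ge0,$$
$$\langle\mathbf v_i,\mathbf v_j\rangle=1-2\gamma+\langle\mathbf u_i,\mathbf u_j\rangle\ge0.$$
These three products are also nonnegative when an index exceeds $m$. Since $\mathbf x_i$ and $\mathbf y_i$ are nonnegative multiples of $\mathbf u_i$, conditions (N1)–(N3) hold with $K=[n]$.

We have $\rho X_{ii}=x_i=\sum_jX_{ij}$. So $\rho\operatorname{Diag}(X)-X$ is a graph Laplacian, and $\rho\operatorname{Diag}(X)\succeq X\succeq xx^\top$. This is (1). We also have $0\le X_{ij}\le X_{ii}$, $\operatorname{tr}X=1/\rho$ and $x_i\le1/m$, so (2) holds with $z=x$.

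The columns of $X$ lie in $W$. Hence $\langle Q,X\rangle=0$ and $\ell^+_\rho(Q)=0$.

**The sparse optimum is large.** Let $g=\sum_{s\ne0}c_s\chi_s$, $f=\operatorname{Re}g$ and $\sigma=\sum_s|c_s|^2$. Write $\mathbb E$ for the average over $[m]$.

Orthogonality of characters gives $\mathbb E|g|^2=\sigma$. It also gives $\mathbb Eg^2=0$, since $s+s'=s^2+s'^2=0$ forces $s=0$. Thus $\|f\|^2=m\sigma/2$. The pair $(s+s',s^2+s'^2)$ determines the multiset $\{s,s'\}$, so
$$\mathbb Ef^4\le\mathbb E|g|^4\le2\sigma^2.$$
For any set $S$ of at most $\rho$ indices, Cauchy–Schwarz now gives
$$\sum_{j\in S}f_j^2\le\sqrt{2\rho m\sigma^2}=\sqrt{8\gamma}\,\|f\|^2.\tag{12}$$

Let $x\in F_\rho$, and let $f$ be its orthogonal projection onto $V$. Applying (12) to the support of $x$,
$$\|f\|^2=f^\top x\le(8\gamma)^{1/4}\|f\|\,\|x\|.$$
So $\|f\|^2\le\sqrt{8\gamma}\,\|x\|^2$. The projection of $x$ onto the constant vectors of $\mathbb R^m$ has squared norm at most $1/m\le\gamma\|x\|^2$, because $\|x\|^2\ge1/\rho$. Since $\gamma+\sqrt{8\gamma}\le5p^{-1/4}<1$,
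$$x^\top Qx\ge\big(1-\gamma-\sqrt{8\gamma}\big)\|x\|^2\ge\frac{1-5p^{-1/4}}\rho.$$

For the asymptotic statement, any fixed $p$ eventually satisfies the hypotheses. The matching upper bound $1/\rho$ follows from Corollary 2(b) and $\ell^+_\rho\ge\ell^{R3}_\rho$. ∎

## 5. Proof of Theorem 4

We use the standard consequence of the PCP theorem [9] and parallel repetition [10]. For the biregular form, see [11].

> **Label Cover.** For every $\eta>0$ there are finite alphabets $\Sigma_A,\Sigma_B$ for which the following problem is NP-hard. The input is a biregular bipartite graph $(A,B,\mathcal E)$ with maps $\pi_{ab}:\Sigma_A\to\Sigma_B$ for $ab\in\mathcal E$. A labeling satisfies $ab$ if $\pi_{ab}$ sends the label of $a$ to the label of $b$. Distinguish the case that some labeling satisfies all edges (YES) from the case that every labeling satisfies at most an $\eta$ fraction of them (NO).

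We may assume the graph is regular, of some degree $d$. To see this, replace every vertex by as many copies as its degree, and every edge by the complete bipartite graph between the copies of its ends. The new graph is regular. Its optimal value is unchanged: a labeling can be copied in one direction, and in the other direction each vertex can take the label of a uniformly random copy.

Fix a rational $\theta\in(0,\varepsilon/3]$. Let $h=\lceil8/\theta^3\rceil$ and $\eta=\theta^3/(4h^2)$.

**The reduction.** Put $\rho=|A|+|B|$, so that $|\mathcal E|=\rho d/2$. Use one coordinate $x_{v\sigma}$ for each vertex $v$ and each label $\sigma$ of $v$. Let $x_v$ be the block of coordinates at $v$, and $m_v=\sum_\sigma x_{v\sigma}$. Define
$$q_1(x)=\frac1d\sum_{ab\in\mathcal E}\ \sum_{\tau\in\Sigma_B}\Big(x_{b\tau}-\sum_{\sigma\in\pi_{ab}^{-1}(\tau)}x_{a\sigma}\Big)^2,\qquad q_2(x)=\sum_vm_v^2-\frac1\rho\Big(\sum_vm_v\Big)^2.$$
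Let $Q$ be the matrix of $(1-\theta)q_1+\theta q_2$. Both forms are positive semidefinite with diagonal entries at most $1$, so $Q\in\mathcal Q_n$.

**YES case.** Put weight $1/\rho$ on the label of each vertex in a satisfying labeling. This gives $x\in F_\rho$ with $q_1(x)=q_2(x)=0$.

**NO case.** Let $x\in F_\rho$. We may assume $x^\top Qx\le1/\rho$, as otherwise there is nothing to prove. Then $q_2(x)\le1/(\theta\rho)$, so
$$\sum_vm_v^2\le\frac2{\theta\rho}.\tag{13}$$
Let $L_v=\{\sigma:x_{v\sigma}>0\}$, so that $\sum_v|L_v|\le\rho$. Call an edge $ab$ *matched* if $\pi_{ab}(L_a)\cap L_b\ne\emptyset$. Let $\beta$ be the fraction of matched edges.

At most $\rho/h$ vertices have $|L_v|>h$, and they meet at most a $2/h$ fraction of the edges. Label each vertex independently and uniformly from $L_v$, or arbitrarily if $L_v$ is empty. Every matched edge that avoids those vertices is satisfied with probability at least $h^{-2}$. Therefore
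$$\beta\le\frac2h+h^2\eta\le\frac{\theta^3}2.$$

Let $\beta_v$ be the fraction of the edges at $v$ that are matched. Then $\sum_v\beta_v^2\le\sum_v\beta_v=\beta\rho$. By (13) and Cauchy–Schwarz,
$$\sum_v\beta_vm_v\le\sqrt{2\beta/\theta}\le\theta.$$

On an unmatched edge $ab$, for each $\tau$ either $x_{b\tau}=0$ or $\sum_{\sigma\in\pi_{ab}^{-1}(\tau)}x_{a\sigma}=0$. Since $x\ge0$, such an edge contributes at least $(\|x_a\|^2+\|x_b\|^2)/d$ to $q_1(x)$. Applying Cauchy–Schwarz on the support of $x$,
$$q_1(x)\ge\sum_v(1-\beta_v)\|x_v\|^2\ge\sum_{v,\sigma}\big((1-\beta_v)x_{v\sigma}\big)^2\ge\frac1\rho\Big(1-\sum_v\beta_vm_v\Big)^2\ge\frac{(1-\theta)^2}\rho.$$
Hence $x^\top Qx\ge(1-\theta)^3/\rho\ge(1-\varepsilon)/\rho$.

**The promise $\ell(Q)=0$.** Since $Q\succeq0$, this promise is equivalent to feasibility of the linear system $Qx=0$, $x\in F$, which can be tested in polynomial time. If the system is infeasible, the input was not a YES instance. In that case, output instead
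$$Q=\begin{pmatrix}1&-1\\-1&1\end{pmatrix},\qquad\rho=1,$$
which has $\ell(Q)=0$ and $\ell_1(Q)=1$. ∎

## 6. Scope

Theorem 1 determines $\mathcal P_\rho$ for all $\rho\ge3$, and [1] determines $\mathcal P_1$. Together with [1], it also completes the classification of rank-one points. For $x\in F$, one has $xx^\top\in\mathcal P_\rho$ exactly when $\rho\ge3$, or $\rho=2$ and $\|x\|_0\le3$, or $\rho=1$ and $\|x\|_0=1$.

We do not give a closed-form description of all of $\mathcal P_2$ for $n\ge4$. In that case $\ell_2(Q)$ itself has a closed form [1]. Theorems 3 and 4 are worst-case statements and are compatible with the good numerical performance reported in [2–4].
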